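# Exact asymptotics of optimal codes for $q$-ary erasure channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the $q$-ary erasure channel with $q$ a sufficiently large prime power, the minimum error probability over all codes with $q^k$ codewords is determined up to a factor $1+o(1)$ at every rate between the critical rate and capacity. Random linear codes attain it, and the constant is an explicit infinite product. The same converse yields the best possible constant term in the normal approximation, which lies $(\ln q)/(q-1)$ nats below the minimax converse. For every prime power $q\ge3$, the error formula is proved on an interval of rates above the critical rate.

## I. Introduction

For a singular symmetric channel $W$ with positive dispersion, the normal approximation [1], [2] takes the form

$$\ln M^*(n,\epsilon)=nC(W)+\sqrt{nV(W)}\,\Phi^{-1}(\epsilon)+O(1),\tag{1}$$

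as Altuğ and Wagner showed [3]. Extending work of Elias [4], they also found the optimal error probability of symmetric channels above the critical rate up to a constant factor. They asked for bounds whose ratio tends to one [5, Remark 1(iv)].

The constants are understood for random codes [6], but the known converses do not match them. For a class of discrete channels, Moulin [7] locates the constant term within a few nats. For the Gaussian channel, Taricco [8] leaves a gap equal to Euler's constant. For erasure channels, the standard converse is the Singleton bound, an instance of the minimax converse [9], [10]. MDS codes attain it [10], [11], but nontrivial ones have bounded length when the alphabet is fixed. Random linear and nonlinear ensembles have been analyzed in detail [12]–[14], and a related sampling problem has been optimized over linear codes [15]. None of this rules out a long nonlinear code that comes closer to the Singleton bound.

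In this paper we prove that, over a large alphabet, no such code exists. Random linear codes are optimal among all codes of the same size, including the constant, from just above the critical rate up to capacity (Theorem 1). This gives the sharp upper bound on the last term of (1) (Theorem 2). We know of no earlier published determination of these constants for a discrete channel with positive dispersion and no feedback. For small alphabets $q\ge3$, we prove the exact result near the critical rate and an explicit approximation at capacity (Proposition 1).

The proof reveals the unerased symbols in random order and follows the sets of messages that remain indistinguishable. Two such messages typically agree in the next symbol with probability at least $1/q$, so these sets cannot always split evenly. A linear code meets this constraint by occasionally not splitting a set at all. A potential function shows that the only way to do better is to split off a few messages on those occasions. An exchangeability argument then shows that this costs more elsewhere than it saves.

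## II. Notation, definitions and statement of the results

### A. Notation

The channel $W$ has $q$ inputs and erases each with probability $\delta\in(0,1)$. Thus $C(W)=(1-\delta)\ln q$ and $V(W)=\delta(1-\delta)\ln^2q$. We write $\Phi$ for the standard normal distribution function, $x_+=\max(x,0)$, and

$$B_m=\binom nm(1-\delta)^m\delta^{n-m}.$$

The relation $a\lesssim b$ means that $a\le Ab$ for a positive constant $A$.

### B. Definitions

**Definition 1.** $P_e^*(n,M)$ is the minimum average error probability of a code with length $n$ and $M$ messages. $M^*(n,\epsilon)$ is the largest $M$ with $P_e^*(n,M)\le\epsilon$. The *Singleton bound* is

$$P_e^*(n,M)\ge P_S(n,M):=\sum_mB_m(1-q^m/M)_+ .$$

**Definition 2.** A sequence of integers $k=k_n$ has *tilt* $w$ if $k/n\to(1-\delta)/(1-\delta+w\delta)$, or equivalently $B_{k+1}/B_k\to w$.

Tilt $1$ corresponds to capacity and tilt $q$ to the critical rate. For $1<w<q$, put

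$$F_q(w)=\frac1{w-1}\prod_{r\ge1}\frac{(1-q^{-r})^2}{(1-wq^{-r})(1-w^{-1}q^{-r})},\qquad \Gamma_q(w)=F_q(w)-\frac1{w-1}+\frac1{qw-1}.$$

Put $\Gamma_q(1)=1/(q-1)$. Finally, with $z=\Phi^{-1}(\epsilon)$, let

$$k_n^*=n(1-\delta)+\sqrt{n\delta(1-\delta)}\,z+\frac12+\frac{(2\delta-1)(z^2-1)}6 .$$

### C. Results

**Theorem 1.** There are an absolute constant $q_0$ and numbers $w_q\in[1,q)$ for $q\ge3$, with $w_q=1$ for all $q\ge q_0$, such that the following holds whenever $k$ has tilt $w\in[w_q,q)$.

(i) If $q$ is a prime power, then

$$P_e^*(n,q^k)=P_S(n,q^k)+(\Gamma_q(w)+o(1))B_k,\tag{2}$$

and random linear codes attain this value. For $w>1$, this reads $P_e^*(n,q^k)=(F_q(w)+o(1))B_k$.

(ii) Otherwise, $\liminf\,(P_e^*(n,q^k)-P_S(n,q^k))/B_k>\Gamma_q(w)$.

**Theorem 2.** Let $q\ge q_0$ and $\epsilon\in(0,1)$. Then

$$\log_qM^*(n,\epsilon)\le k_n^*+o(1).\tag{3}$$

If $q$ is a prime power, then also $\log_qM^*(n,\epsilon)\ge\lfloor k_n^*-o(1)\rfloor$, and for $\epsilon\ne1/2$,

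$$\limsup_{n\to\infty}\Big[\ln M^*(n,\epsilon)-nC(W)-\sqrt{nV(W)}\,z\Big]=\Big(\frac12+\frac{(2\delta-1)(z^2-1)}6\Big)\ln q.\tag{4}$$

*Proof.* Both theorems are proved in Section III-A.

The achievability statements hold for every prime power. At capacity, the converses nearly hold for small alphabets as well.

**Proposition 1.** For $q\ge3$, let

$$c_q=\frac{(q-1)^2\ln(q-1)}{q(q-2)\ln q},\qquad \alpha_q=\frac{1-c_q}{q-1-c_q\ln q}.$$

Then $\log_qM^*(n,\epsilon)\le k_n^*+\alpha_q+o(1)$.

*Proof.* See Section III-B.

**Remark 1.** The Singleton bound gives (3) with an additional $1/(q-1)$. For $q=3,4,16,256$, the constant $\alpha_q$ is less than $30\%$, $19\%$, $2.4\%$ and $0.08\%$ of that gap, respectively.

## III. Proofs

We begin with a model and two lemmas that are used throughout. Fix $q\ge3$ and $w\in[1,q)$. Put $\rho=\log_qw$ and $\zeta=1-w/q$.

A *system* is a finite set $X$ with a random map $c:X\to\{1,\dots,q\}$, called a *column*, such that

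$$p(x,y):=\Pr(c(x)=c(y))\ge1/q\quad\text{for all }x,y.$$

Subsets of $X$ are systems by restriction. Draw independent columns $c_1,c_2,\dots$. The *cells* at time $m$ are the nonempty fibres of $(c_1,\dots,c_m)$. The *parent* of a cell is the cell containing it one step earlier. A cell is *terminal* if it has between $2$ and $q$ points and its parent has more than $q$. Define

$$\langle F\rangle=\sum_{m\ge0}w^m\,\mathrm E\sum_{\substack{Y\text{ a cell at time }m\\|Y|\ge2}}F(Y),\qquad L(X)=\langle|Y|-1\rangle .$$

We seek lower bounds on $L(X)$, so we assume that it is finite. All sums $\langle F\rangle$ then converge.

For a set $Y$ of $N\ge2$ points, let $N_1\ge\dots\ge N_q\ge0$ be the sizes of the classes of $c$ on $Y$. Put

$$Q=\frac q{(q-1)N}\sum_a\Big(N_a-\frac Nq\Big)^2,\qquad\chi(Y)=\frac q{(q-1)N}\sum_{x\ne y}\Big(p(x,y)-\frac1q\Big)\ge0,$$

where the last sum is over ordered pairs in $Y$. We have $Q\le N$, with equality for a constant column, and

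$$\mathrm EQ=1+\chi,\qquad\Pr(c\text{ is constant on }Y)\le(1+\chi)/N.\tag{5}$$

Call $c$ *balanced* on $Y$ if all $N_a$ are equal, and *regular* if it is constant or balanced. Let $I(Y)=\Pr(c\text{ is not regular on }Y)$ if $N$ is a power of $q$, and $I(Y)=1$ otherwise.

For a function $\Psi$ with $\Psi(0)=\Psi(1)=0$, define

$$\mathcal J_\Psi=w\Big[\sum_a\Psi(N_a)-q\Psi(N/q)\Big],\qquad G_\Psi(N)=\Psi(N)-(N-1)-wq\Psi(N/q),$$

and $D_\Psi(Y)=\mathrm E\mathcal J_\Psi-G_\Psi(N)$. Telescoping gives

$$L(X)=\Psi(|X|)+\langle D_\Psi\rangle.\tag{6}$$

We may also stop at a cell $Y$, replacing the terms for $Y$ and its descendants by $L(Y)-\Psi(|Y|)$.

When $N$ is compared with $q^j$, we write

$$\Delta=|N-q^j|,\quad z_a=N_a-q^{j-1},\quad J=\min\Big\{\sum_a(z_a)_+,\sum_a(-z_a)_+\Big\}.$$

The larger of these two sums is $J+\Delta$. If $\Psi$ is convex, Jensen's inequality gives

$$\mathcal J_\Psi\ge J\cdot(\text{jump of }w\Psi'\text{ at }q^{j-1}).\tag{7}$$

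Define $f_0=g_0=0$ and

$$f_j=1-q^{-j}+w\big[q^{-j}f_j+(1-q^{-j})f_{j-1}\big],\qquad g_j=w(f_j-f_{j-1}).$$

For $X=\mathbb F_q^j$ with uniformly random linear columns, conditioning on the first column shows that $L(X)=q^jf_j$. Let $U$ be the piecewise linear function with nodes $U(0)=0$ and $U(q^j)=q^jf_j$, $j\ge0$.

**Lemma 1.**

(i) $w^{-d}f_d-\sum_{i=1}^dw^{-i}(1-q^{-i})\to\Gamma_q(w)$ as $d\to\infty$.

(ii) $g_1=w(q-1)/(q-w)$. For $j\ge1$, we have $g_j\ge1$ and $g_{j+1}=wg_j\big(1+O(q^{-j}(\zeta+1/g_j))\big)$.

(iii) On $(q^{j-1},q^j)$, $wU'=g_1+\dots+g_j+g_j/(q-1)$. The function $G_U$ interpolates the values $G_U(q^j)=g_j$ linearly.

(iv) For $2\le N\le q$,

$$D_U(Y)=g_1\Big(\chi+\frac q{q-1}\mathrm Eu\Big),\qquad u=\sum_{a:N_a\ge1}(N_a-1)(1-N_a/N).$$

Each class with $2\le N_a<N$ contributes at least $1/3$ to $u$.

*Proof.* Solving the recursion gives

$$w^{-d}f_d=\sum_{j=1}^dw^{-j}\prod_{r=j}^d\frac{1-q^{-r}}{1-wq^{-r}}.$$

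This equals $d$ if $w=1$. If $w>1$, it tends to $F_q(w)$ by the $q$-binomial theorem $\sum_jx^j(a;t)_j/(t;t)_j=(ax;t)_\infty/(x;t)_\infty$, with $t=1/q$, $a=w/q$ and $x=1/w$. This proves (i).

The recursion also reads $f_j-1-wf_{j-1}=q^{-j}(g_j-1)$, which gives (iii). Taking differences,

$$(1-wq^{-j-1})g_{j+1}=w\big[(1-q^{-j})g_j+(1-1/q)q^{-j}\big],$$

which gives (ii). For (iv), use $U(x)=q(x-1)/(q-w)$ on $[1,q]$, together with (5) and the identity $\sum_aN_a(N_a-1)/N=(N-1)/q+(1-1/q)(Q-1)$. ∎

For a system $Y$ with $N>q$ points, let $\xi(Y)$ be the expected sum, over times $0,\dots,N$, of $\chi$ on cells with more than $q$ points and $I$ on terminal cells. Since $w\ge1$,

$$\langle\xi\,\mathbb 1\{q<|Y|\le K\}\rangle\le(K+1)\big\langle\chi\,\mathbb 1\{q<|Y|\le K\}+I\,\mathbb 1\{Y\text{ terminal}\}\big\rangle.\tag{8}$$

**Lemma 2.** There is a constant $A=A(q,N)$ such that $I(Y)\le A\xi(Y)$. If $q$ is not a prime power and $N>q^2$, then $\xi(Y)\ge1/A$.

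*Proof.* We may assume that $\xi\le\eta^2$, where $\eta$ is small in terms of $q$ and $N$. Here $o(1)$ refers to $\eta\to0$. Every subset of $Y$ has $\chi=o(1)$.

Call a map *frequent* if its probability is at least $\eta^{1/N}$. The other maps have total probability $o(1)$. By (5), if $Z\ni x,y$ has more than $q$ points, some frequent column is nonconstant on $Z$ and keeps $x,y$ together. Iterating at most $N$ times, we find that every pair lies in a terminal cell $\ell$ with $I(\ell)\le\xi/\eta\le\eta$. These cells have exactly $q$ points; call them lines.

A column is constant on a given line with probability at least $1/q-\eta$. If two lines shared two points, it would be constant on their union with probability at least $1/q-2\eta$, contradicting (5). So every pair lies on exactly one line.

A *subspace* is a set containing the line through any two of its points. Let $c$ be regular on every line and nonconstant on a subspace $Z$. Such a column exists whenever $|Z|\ge2$. For every $a\ne b$, the number of lines of $Z$ on which $c$ is injective equals $N_aN_b$, and this number is positive. Since $q\ge3$, the column is balanced on $Z$. Its classes are subspaces, so $|Z|$ is a power of $q$ by induction. Hence $I(Y)\le\sum_\ell I(\ell)\le N^2\xi/\eta$.

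Now take a line $\ell$ and $y\notin\ell$. The number of $x\in\ell$ with $c(x)=c(y)$ has mean at least $1$, and equals $1$ when $c$ is injective on $\ell$. It follows that $c$ is constant on $\ell\cup\{y\}$, and on the subspace it generates, with probability at least $q^{-2}-o(1)$. By (5), that subspace has $q^2$ points, so it is an affine plane.

Buekenhout's theorem [16] states that a linear space is an affine space if all its planes are affine and its lines have at least four points. A finite affine space of dimension at least three has prime power order. This proves the second claim. ∎

The main step is the following inequality.

**Proposition 2.** Suppose that $q\ge q_0$, or that $w$ is sufficiently close to $q$. There are a convex $\Psi$ on $[0,\infty)$, with $\Psi(0)=0$ and $\Psi(q^j)=q^jf_j$ for $j\ge0$, and a constant $\kappa\ge0$, such that uniformly over systems of $N$ points,

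$$L(X)\ge\Psi(N)+(\kappa-o(1))N^{1+\rho}.\tag{9}$$

If $q$ is not a prime power, then $\kappa>0$. If $w=1$, then $\Psi(x)\ge x\log_qx$.

In proving it we may assume that $L(X)\le\Psi(N)+N^{1+\rho}$. Under this assumption, Sections III-C and III-D show that for every $K$ there is a $\kappa_K>0$ with

$$L(X)\ge\Psi(N)+\kappa_K\langle\xi\,\mathbb 1\{q<|Y|\le K\}\rangle-o(N^{1+\rho}).\tag{10}$$

This gives (9) with $\kappa=0$.

To obtain $\kappa>0$, let $q^d\le N<q^{d+1}$ and let $\nu_m\le q^m$ be the expected number of cells at time $m$. We have $\Psi(N)\le U(N)\le\sum_{m\le d}w^m(N-q^m)+O(Nw^d)$. Therefore $\sum_{m>d}w^m(N-\nu_m)=O(Nw^d)$, and $\nu_{d+i}\ge N/2$ for some $i=i(q,w)$.

Consider the cells at time $d-5$. Those with fewer than $q^3$ points contain at most $N/9$ points in total. Those with more than $K=9q^{i+5}$ points produce at most $N/9$ cells at time $d+i$. So on average at least $N/(4K)$ cells have size in $[q^3,K]$. If $q$ is not a prime power, Lemma 2 and (10) give $\kappa>0$.

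### A. Proof of Theorems 1 and 2

Let $P_m$ be the error probability of a code under maximum likelihood decoding, given that $m$ symbols are unerased. The overall error probability is $\sum_mB_mP_m$, and $P_m\ge(1-q^m/M)_+$.

**Lemma 3.** Let $\Psi$ be convex, with $\Psi(0)=0$ and $\Psi'(x)-\Psi(x)/x=O(x^\rho)$ as $x\to\infty$. Suppose that (9) holds. For every $\eta>0$ and all large $d$, there is an $H$ with the following property. Once $k$ and $n-k$ are large, every code with $M=xq^k$ messages, $1\le x<q$, satisfies

$$\sum_{i=-d}^Hw^iP_{k+i}\ge w^{-d}\,\frac{\Psi(xq^d)}{xq^d}+\frac\kappa2-\eta .\tag{11}$$

*Proof.* Reveal the positions in random order and partition the messages according to the symbols revealed. After $m$ positions, $M(1-P_m)$ is the expected number of parts. We may therefore refine the partition at will when bounding $P_m$ from below. Choose large integers $K$, then $d$, then $r$ and $H$.

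After $k-d-r$ positions, cut each part into as few pieces of size at most $Kq^{d+r}$ as possible. Up to total variation $o(1)$, the next $r+d+H$ positions are independent and uniform among those remaining. They are thus independent copies of a random column.

Call a pair *bad* if $p(x,y)<1/q-r^{-1/2}$. After $r$ of these columns, the expected number of bad pairs sharing a piece is at most

$$MKq^{d+r}(1/q-r^{-1/2})^r\le MKq^de^{-\sqrt r}.$$

Cut again, into pieces of size at most $Kq^d$. There are now at most $t=q^{k-d}(1+2q/K)$ pieces.

Column laws on sets of bounded size form a compact set, and partial sums of $L$ are continuous on it. Hence, for large $r$ and $H$, on every piece without a bad pair the partial sum of $L$ over times $0,\dots,d+H$ is at least the right side of (9) minus $1$. Sum over the pieces and apply Jensen's inequality:

$$Mw^d\sum_{i=-d}^Hw^iP_{k+i}\ge t\,\Psi(M/t)+\kappa M(M/t)^\rho-\tfrac12\eta Mw^d .$$

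Here the errors from (9) total $t\cdot o((Kq^d)^{1+\rho})=o(Mw^d)$ as $d\to\infty$. Pieces with bad pairs are negligible as $r\to\infty$.

Finally, $(M/t)^\rho\ge w^d/2$. Replacing $M/t$ by $xq^d$ changes the ratio $\Psi(y)/y$ by $O(w^d/K)$. ∎

The function in Proposition 2 satisfies the derivative condition, because it is convex and $g_j=O(w^j)$.

*Proof of Theorem 1.* The excess error over $P_S$ is $\sum_iB_{k+i}E_i$, where $E_i=P_{k+i}-(1-q^i)_+\ge0$. For fixed $i$, $B_{k+i}/B_k\to w^i$. Keeping only $-d\le i\le H$ and using (11) and Lemma 1(i), we see that the excess is at least $(\Gamma_q(w)+\kappa/2-o(1))B_k$.

For a uniformly random generator matrix, let $E_i$ denote the ensemble average, defined for all $i\ge-k$. Then $\sum_iw^iE_i\to\Gamma_q(w)$ by Lemma 1(i). The union bound for rank deficiency gives $E_i\le q^{-i}$ for $i\ge0$ and $E_i\le q^{2i}$ for $i<0$. Log-concavity gives $B_{k+i}/B_k\le(B_{k+1}/B_k)^i$. Dominated convergence now proves (2). For $w>1$, it also gives $P_S/B_k\to1/(w-1)-1/(qw-1)$. ∎

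*Proof of Theorem 2.* Let

$$\Phi_n(y)=\sum_{m<\lfloor y\rfloor}B_m+(y-\lfloor y\rfloor)B_{\lfloor y\rfloor}.$$

The Edgeworth expansion for lattice variables [17, XVI.4] gives $\Phi_n(k_n^*)=\epsilon+o(n^{-1/2})$.

Take an optimal code and $k=\lfloor\log_qM^*\rfloor$. By (1), $k=n(1-\delta)+O(\sqrt n)$, so $B_k$ and $\max_mB_m$ both have order $n^{-1/2}$. Since $\Psi(x)\ge x\log_qx$, (11) gives $\sum_{i=-d}^HP_{k+i}\ge d+\log_qM^*-k-\eta$. For $m<k-d$, use $P_m\ge1-q^{m-k}$. Letting $d\to\infty$ and $\eta\to0$ slowly, we obtain $\epsilon\ge\Phi_n(\log_qM^*)-o(n^{-1/2})$. This proves (3).

By (2), random linear codes of dimension $k=k_n^*+O(1)$ have error probability $\Phi_n(k)+o(n^{-1/2})$. This gives the lower bound.

For $\epsilon\ne1/2$, write $k_n^*=an+b\sqrt n+\text{const}$ with $b\ne0$. This sequence is dense modulo $1$. If $a$ is rational, restrict to multiples of its denominator. Otherwise, use long windows on which $b\sqrt n$ is almost constant. The two bounds therefore meet along a subsequence, which proves (4). ∎

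### B. Proof of Proposition 1

Let $w=1$, let $\mathsf P=(N_a/N)_a$, and let $\mathsf U$ be uniform. The critical temperature of the mean-field Potts model [18] corresponds to the inequality

$$D(\mathsf P\|\mathsf U)\ge\frac{(q-1)\ln(q-1)}{q-2}\|\mathsf P-\mathsf U\|_2^2 .$$

Thus $Z:=ND(\mathsf P\|\mathsf U)/\ln q\ge c_qQ$. A constant column shows that $c_q\le1$, and so $0\le\alpha_q\ln q\le1$.

For $N>q$, the number of nonempty classes is at least $q^{1-Z/N}\ge q-Z\ln q$. With $\Psi(x)=x\log_qx-\alpha_q(x-1)_+$, (5) gives

$$D_\Psi\ge(1-\alpha_q\ln q)\,\mathrm EZ-1+\alpha_q(q-1)\ge0 .$$

On sets of at most $q$ points, $L\ge U\ge\Psi$ by Lemma 1(iv). Hence every system has $L(X)\ge N\log_qN-\alpha_qN$. Apply Lemma 3 to this convex function and repeat the proof of (3). ∎

### C. Proof of Proposition 2 for large alphabets

In this section $q$ is large, and implied constants are absolute unless indicated. Put

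$$\Lambda=\ln q,\quad\tau=\Lambda^{-3},\quad\beta=\tau+w/q,\quad\gamma_j=w^{j-1}g_1 .$$

By Lemma 1, $g_j=\gamma_j(1+O(1/q))$. Let $a_1=1/12$ and $a_j=a_{j-1}+\Lambda/j^2$ for $j\ge2$, so that $a_j\le\Lambda$. Set $\Psi=0$ on $[0,1]$. On $[q^{j-1},q^j]$, set

$$\Psi=U-a_j\gamma_jt_j/w,\qquad t_j(x)=\beta\min\{\tau(x-q^{j-1}),\;q^{j-1},\;q^j-x\}.$$

Each $t_j$ is concave, and the jump of $w\Psi'$ at $q^{j-1}$ is $g_j(1+O(\Lambda^{-2}))$. So $\Psi$ is convex and nonnegative, and (7) gives

$$\mathcal J:=\mathcal J_\Psi\ge0.9\,g_jJ.\tag{12}$$

Since $qt_{j-1}(x/q)=t_j(x)$, for $j\ge2$ we have on $[q^{j-1},q^j]$

$$G_\Psi=G_U-T,\qquad T=\Lambda\gamma_jt_j/(j^2w).$$

If $w=1$, the function $U(x)-x\log_qx$ is concave on each interval, vanishes at its ends, and is $\gtrsim q^j/\Lambda$ at its midpoint. Also $U-\Psi$ is $O(\Lambda^{-2})$ times the distance to the nearer end. Hence $\Psi(x)\ge x\log_qx$.

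A set with $N>q$ points is *near, of level $j$,* if $|N-q^j|\le q^{j/2}$. It is *far* if there is no such $j\ge1$. Put $s=N-N_1$, and call a column *dominant* if $s\le N/4$. A dominant column has $Q\ge N/2$, so

$$\Pr(\text{dominant})\le2(1+\chi)/N.\tag{13}$$

For a near set of level $j$, put

$$\bar J=\mathrm E[J;\,s>N/4]+\mathrm E[s;\,\Lambda^2q^{j-1}<s\le N/4],\qquad\pi=\mathrm E[s;\,s\le\Lambda^2q^{j-1}].$$

The set is *active* if $j\ge2$ and $\chi\le1$. Let $\Pi=Aj\Lambda g_j\pi$ on active sets, where $A$ is a large constant, and let $\Pi=0$ elsewhere. Finally, define

$$S=\begin{cases}\gamma_1\big[\tfrac12\chi+\tfrac16\Pr(c\text{ is neither constant nor injective})+\zeta t_1(N)/(12w)\big],&2\le N\le q,\\ \mathrm E\mathcal J+T/2,&\text{far sets},\\ g_j(\chi+\bar J)/20+T/2,&\text{near sets}.\end{cases}$$

Thus $S$ is a surplus, and $\Pi$ bounds the gain from splitting off a few points.

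**Lemma 4.** $D_\Psi\ge S-\Pi$. On far sets, $T\ge2G_U$.

*Proof.* *Sets with $N\le q$.* We have

$$D_\Psi-D_U=\frac{\gamma_1}{12}\Big[\frac{t_1(N)}w-\mathrm E\sum_at_1(N_a)\Big],$$

where $t_1(0)=0$ and $t_1\le2$. The column is constant with probability at most the average of $p(x,y)$, which is at most $1/q+\chi$. Each class with $2\le N_a<N$ loses at most $\gamma_1/6$ here and gains at least $\gamma_1/3$ in Lemma 1(iv). The claim follows.

*Far sets.* On $[q^{j-1}+q^{(j-1)/2},\,q^j-q^{j/2}]$, the function $T$ is concave and $G_U$ is linear. At the left end, $T\ge\Lambda\tau^2\gamma_{j-1}q^{(j-1)/2}/j^2$ and $G_U\lesssim\gamma_{j-1}$. At the right end, $T\ge\Lambda\gamma_jq^{j/2-1}/j^2$ and $G_U\lesssim\gamma_j$. So $T\ge2G_U$ throughout, and $D_\Psi\ge S$.

*Near sets.* If $s>N/4$, then $\sum_az_a^2\le(3N/4+q^{j-1}+2\Delta)J+2\Delta^2$. Hence $Q\le0.8J+3\Delta^2/N$, and (12) gives

$$\mathcal J/g_j\ge Q+J/10-3\Delta^2/N.\tag{14}$$

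If $s\le N/4$, replace $N_1$ by $\min(N_1,q^j)$ in $\sum_a\Psi(N_a)$. This can only decrease the sum. On $[0,q^j]$ the slope of $w\Psi$ is $O(j\Lambda g_j)$. Also $w[\Psi(q^j)-q\Psi(q^{j-1})]=g_jq^j$ and $Q\le N$. Therefore

$$\mathcal J/g_j\ge Q-O(j\Lambda(s+\Delta)).\tag{15}$$

For a second bound, note that after the same replacement,

$$w\sum_a(U-\Psi)(N_a)\lesssim\Lambda g_j(q^{j-1}+\tau s).$$

Indeed, the largest class contributes $O(\Lambda g_jq^{j-1})$. A class of size at most $q^{j-1}$ contributes $O(\Lambda g_jq^{j-2})$, and any other contributes $O(\Lambda\tau g_jN_a)$. Now apply (7) to $U$, whose jump is $g_j(1+O(1/q))$, and use $Q\le N-3s/2+2N/q$. This gives

$$\mathcal J/g_j\ge Q+s/3-O(\Lambda q^{j-1}+j\Delta).\tag{16}$$

Average (14)–(16), using (5), (13) and $G_U(N)=g_j(1+O(\Delta/N))$:

$$\frac{D_\Psi}{g_j}\ge\frac34\chi+\frac{\bar J}{10}+\frac T{g_j}-O(\Delta q^{-j/2})-O\Big(\min\Big\{j\Lambda\pi,\ \frac{\Lambda(1+\chi)}q\Big\}\Big).$$

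For $j\ge2$, we have $T/g_j\gtrsim\Lambda\Delta/(j^2q)$, so $T/4$ absorbs the first error. The second is covered by $\Pi$ if $\chi\le1$, and by $\chi/4$ otherwise. For $j=1$, we have $\Delta\ge1$ and $T/g_1\gtrsim\Lambda^{-5}\Delta$, so the same fractions of $T$ and $\chi$ absorb both errors. ∎

We record some consequences. For $j\ge2$ and $q^j/2\le N\le2q^j$, we have $Q\lesssim J+\Delta$, and hence

$$\mathrm E[J;s>N/4]\lesssim S/\gamma_j,\qquad\chi\lesssim S/\gamma_j+\Delta.\tag{17}$$

For near sets,

$$\chi\lesssim S/\gamma_j,\qquad\Delta\lesssim j^2qS/\gamma_j.\tag{18}$$

It remains to show that $\langle\Pi\rangle$ is small compared with $\langle S\rangle$.

In the rest of this section, a *line* is any set of $q$ points. A set is *short* if its size lies strictly between $q/2$ and $q$. A column *chips* a line $\ell$ if it has a short class on $\ell$. Let $h(\ell)$ be the probability of this. A line is *good* if $I\le1/(10q)$ and $\chi\le1$. By the definition of $S$,

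$$S\gtrsim\gamma_1I\text{ on lines},\quad S\gtrsim\gamma_1/q\text{ on lines that are not good},\quad S\gtrsim\gamma_1\zeta\tau/w\text{ on short sets}.\tag{19}$$

Put $\eta_j=5q^{-j}$. The next lemma converts points split off a large set into chipped lines.

**Lemma 5.** Start the process from an active set $Y$ of level $j$, and put

$$\sigma=\gamma_j^{-1}\sum_{r=0}^{j-2}w^r\,\mathrm E\sum_{Z\text{ at time }r}S(Z),$$

with $S=0$ on singletons. Then

$$\pi(Y)\lesssim q^{1/4}\,\mathrm E\sum_\ell\min(h(\ell),\eta_j)+j^3q^{-j/12}\sigma,$$

where $\ell$ ranges over the terminal cells of size $q$ at time $j-1$.

*Proof.* Fix a column $c$ with $s\le\Lambda^2q^{j-1}$ on $Y$. Let $P$ be the set of $s$ points outside its largest class. Run $j-1$ steps with fresh columns.

Call $Y$ *tame*. A cell at time $r\ge1$ is tame if its parent is tame, the last column was not dominant on the parent, and its size lies in $[q^{j-r}/2,2q^{j-r}]$. Its *deviation* is the distance of its size from $q^{j-r}$.

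The deviations of the children of a cell sum to at most $\Delta+2J$. By (17) and (18), at each time the children of tame cells under nondominant columns have expected total deviation $O(j^2q\sigma)$. Consequently, the expected sum $\chi^*$ of $\chi$ over tame cells at times $0,\dots,j-2$ satisfies

$$\chi^*\lesssim\sigma+(j-2)j^2q\sigma .$$

We discard points of $P$ for four reasons, and bound the expected loss in each case.

1. Their tame cell meets a dominant column. By (13), the loss is at most $4s\sum_{i\ge2}q^{-i}+2\chi^*$.

2. They leave the tame cells because of the size condition. The offending child has size at most twice its deviation, so the loss is $O(j^3q\sigma)$.

3. Their final tame cell contains more than $q^{1/4}$ points of $P$. Let $v_r$ be the expected number of ordered pairs of distinct points of $P$ sharing a tame cell at time $r$. Then $v_{r+1}\le v_r/q+\mathrm E\sum_{Z\text{ tame}}|Z|\chi(Z)$. So $v_{j-1}\le\Lambda^2s+2q^2\chi^*$, and the loss is $O(q^{-1/4}v_{j-1})$.

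4. Their final cell does not have exactly $q$ points. Such a cell has deviation at least $1$, so the further loss is $O(j^2q^{5/4}\sigma)$.

Checking $j=2$ and $j\ge3$ separately, the total loss is at most $s/2+O(j^3q^{11j/12}\sigma)$. Each remaining point lies in a terminal line chipped by $c$, and each such line holds at most $q^{1/4}$ of them. Now average over $c$. The columns considered have total probability at most $\eta_j$, by (13). ∎

Call a good line $\ell\subset Y$ *doubled in $Y$* if $Y$ contains another good line meeting $\ell$ in more than $q/2$ points. Let $R(Y)$ be the expected number of classes of $c$ on $Y$ that are doubled lines.

**Lemma 6.** $\gamma_2R\lesssim q\Lambda^3(S+\Pi)$.

*Proof.* We have $R=0$ for $N\le q$, and always $R\le\min(q,N/q)$.

If $q<N\le q^2-q$, then $T\gtrsim(\gamma_2\tau/q)\min(N-q,q)$, which suffices. For larger sets that are not active, $S\gtrsim\gamma_2$, which also suffices.

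Let $Y$ be active of level $j\ge3$. A class of size $q$ has $|z_a|\ge q^{j-1}/2$. A dominant column has at most $s$ such classes. Thus $R\lesssim\bar J+\pi+\Delta q^{1-j}$, and (18) applies.

Let $Y$ be active of level $2$. Let $v$ be the number of ordered pairs of distinct points that lie in a doubled line. Each such pair has $p\le3/q$, by (5) and goodness. So $q(q-1)R\le3v/q$.

If $\ell'$ doubles $\ell$, the column is constant on $\ell\cup\ell'$ with probability at least $0.8/q$. It is dominant with probability at most $5/q^2$. So with probability at least $1/(2q)$, each of the $v$ pairs lies in a class of size greater than $q$ of a nondominant column. Such a class has $N_a^2\lesssim q^2z_a$. Therefore $v/q\lesssim q^2(\bar J+\Delta)$. This gives $R\lesssim\bar J+\Delta$, and (18) applies again. ∎

The next lemma uses the exchangeability of the columns, through a Cauchy–Schwarz step of the kind used in flag algebras [19].

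**Lemma 7.** Let $\eta>0$ and $m\ge1$. Denote by

- $\Theta_m$ the expected sum of $\min(h,\eta)$ over the cells at time $m$ that are good lines;
- $n_{m+1}$ the expected number of short cells at time $m+1$;
- $R_{m-1}$ the expected sum of $R$ over the cells at time $m-1$.

Then

$$\Theta_m\le\frac{n_{m+1}}{m+1}+\sqrt{\eta\,n_{m+1}R_{m-1}} .$$

*Proof.* Let $Z$ be a short cell at time $m+1$. For $1\le t\le m+1$, let $Z_t\supseteq Z$ be the fibre obtained by omitting $c_t$. Put $\varphi_t=\min(1,\eta/h(Z_t))$ if $Z_t$ is a good line, and $\varphi_t=0$ otherwise.

A chipped line has exactly one short class. So, by exchangeability, $\mathrm E\sum_Z\varphi_t=\Theta_m$ for every $t$. Applying Cauchy–Schwarz to the average over $t$ gives

$$\Theta_m^2\le n_{m+1}\Big(\frac{\Theta_m}{m+1}+\mathrm E\sum_Z\varphi_m\varphi_{m+1}\Big).$$

If $\varphi_m\varphi_{m+1}>0$, then $Z_m$ and $Z_{m+1}$ are good lines in the same cell at time $m-1$, and their intersection is $Z$. So $Z_{m+1}$ is doubled in that cell. Bound $\varphi_m$ by the indicator of this event and average over $c_{m+1}$. Each doubled line contributes $\min(h,\eta)\le\eta$. The last expectation is therefore at most $\eta R_{m-1}$, and solving the quadratic inequality finishes the proof. ∎

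We now prove (10). Let $q^d\le|X|<q^{d+1}$, and let $\langle\cdot\rangle'$ denote $\langle\cdot\rangle$ restricted to times $m\ge d/2$.

Multiply Lemma 7 by $w^m$, sum, and apply Cauchy–Schwarz. By (19) and Lemma 6,

$$\zeta\gamma_1\langle\min(h,\eta_j)\mathbb 1\{\text{good line}\}\rangle'\lesssim\Lambda^3\big(1/d+q^{(1-j)/2}\big)\langle S+\Pi\rangle .$$

A terminal line remains a cell at each later step with probability at least $1/q-I$. Its total weight is thus at least $(\zeta+qI)^{-1}$ times its initial weight. Using (19) again,

$$\begin{aligned}\gamma_1\langle\min(h,\eta_j)\mathbb 1\{\text{terminal line}\}\rangle'&\le\gamma_1\langle(\zeta+qI)\min(h,\eta_j)\mathbb 1\{\text{line}\}\rangle'\\&\lesssim\Lambda^3\big(1/d+q^{(1-j)/2}\big)\langle S+\Pi\rangle .\end{aligned}$$

Now sum Lemma 5 over the active cells of level $j$. The weights match, since $w^m\gamma_j=w^{m+j-1}\gamma_1$. Each cell enters $\sigma$ for at most $j$ of its ancestors. Hence

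$$\langle\Pi\,\mathbb 1\{\text{level }j\}\rangle'\lesssim\Lambda^4\big(j^5q^{-j/12}+jq^{1/4}/d\big)\langle S+\Pi\rangle .$$

For $q\ge q_0$ and large $d$, the sum over $2\le j\le d^{1/3}$ is at most $\frac14\langle S+\Pi\rangle$.

The rest of $\langle\Pi\rangle$ is $o(|X|^{1+\rho})$. To see this, allow constants to depend on $q$ and $w$. By (13), $\Pi=O(jw^j)$ at level $j$. Levels above $d^{1/3}$ therefore contribute

$$O\Big(L(X)\sup_{j>d^{1/3}}j(w/q)^j\Big),$$

and $L(X)=O(d|X|^{1+\rho})$ by assumption. At times $m<d/2$ there are at most $q^m$ cells, so the other levels contribute $O\big(d^2w^{d^{1/3}}(qw)^{d/2}\big)$ at those times.

It follows that $\langle\Pi\rangle\le\frac13\langle S\rangle+o(|X|^{1+\rho})$. By (6) and Lemma 4,

$$L(X)\ge\Psi(|X|)+\tfrac23\langle S\rangle-o(|X|^{1+\rho}).$$

Up to constants depending on $q,w,K$, the surplus $S$ dominates $\chi$ when $q<|Y|\le K$, and dominates $I$ on terminal cells. So (8) gives (10). ∎

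### D. Proof of Proposition 2 near the critical rate

Fix $q\ge3$. In this section all constants depend only on $q$. We will choose a level $j_0$, then a small $\theta>0$, and finally require $\zeta\le\theta^2$.

Put $\mu_j=g_j/(w(q-1)q^{j-1})$. By Lemma 1 and its proof, $g_j\ge g_1$, the quantity $g_1$ has order $1/\zeta$, and

$$\mu_{j+1}/\mu_j=(1-\zeta)(1+O(\zeta q^{-j})).\tag{20}$$

On $[q^{j-1},q^j]$, define

$$b(x)=\mu_j(x-q^{j-1})(q^j-x),\qquad\Psi_0=U-b,\qquad\Psi=\Psi_0+\theta(1+1/j)\,b .$$

Thus $\Psi_0(x)=x\big(f_{j-1}+\mu_j(x-q^{j-1})\big)$ there. On $[0,1]$, let $\Psi=\Psi_0=\mu_1x(x-1)$. By (20), the following hold on $[0,q^{j+1}]$.

- $\Psi_0-\mu_jx(x-1)$ is $O(\zeta g_j)$-Lipschitz, because $\sum_{i\le j+1}|\mu_i-\mu_j|q^i\lesssim\zeta g_j$. Hence $\psi:=\Psi-\mu_jx(x-1)$ is $O(\theta g_j)$-Lipschitz.
- $\Psi''\ge2(1-O(\theta))\mu_j$ between powers of $q$, and the jump of $\Psi'$ at $q^{i-1}$ is $\gtrsim\theta g_i$.

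In particular, $\Psi$ is convex.

*Large sets.* Let $q^{j-1/2}\le N<q^{j+1/2}$ with $j\ge j_0$, and put $\lambda=g_jN/q^j$. Then

$$\mathcal J_\Psi-\lambda Q=w\Big[\sum_a\psi(N_a)-q\psi(N/q)\Big]\ge\theta g_j(J/A-AQ)\tag{21}$$

for some constant $A$. We claim that

$$\mathrm E[\lambda Q-\mathcal J_\Psi]\lesssim\theta g_j(1+\chi)\min(1,\Delta^2/N).\tag{22}$$

By (21), we may assume that $\Delta\le\sqrt N$. Fix a small constant $\eta>0$. If all $|z_a|\le\eta N$, then $Q\lesssim\eta J+\Delta^2/N$, so (21) bounds the integrand by $O(\theta g_j\Delta^2/N)$.

Otherwise $Q\gtrsim N$, which has probability $O((1+\chi)/N)$. Since $\Delta$ is an integer, it is enough to bound the integrand by $O(\theta g_j\Delta)$. By the Lipschitz bound on $\psi$, it is enough to show that $\mathcal J_\Psi\ge g_jQ$ when $N=q^j$.

In that case, $\mathcal J_{\Psi_0}-g_jQ$ is an $O(\zeta g_j)$-Lipschitz function of the class sizes that vanishes for regular columns. It is therefore $O(\zeta g_je)$, where $e=\min(N_1-q^{j-1},q^j-N_1)$. On the other hand,

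$$\mathcal J_\Psi-\mathcal J_{\Psi_0}\ge\theta b(N_1)\gtrsim\theta g_je .$$

This proves (22).

Next, (20) gives $G_U(N)=\lambda+O(\zeta g_j\Delta/N)$ and $wq\,b(N/q)=(1+O(\zeta/N))b(N)$. Also $b(N)$ has order $g_j\Delta$. Since the coefficients $\theta(1+1/j)$ decrease in $j$, we obtain

$$\lambda-G_\Psi(N)\gtrsim\theta g_j\Delta/j^2 .$$

Combine this with (22) and $\min(1,\Delta^2/N)\le\Delta/\sqrt N$. For a suitable $j_0=j_0(q)$ and all small $\theta$,

$$D_\Psi\ge\lambda\chi/2\qquad\text{whenever }N>N_0:=q^{j_0}.\tag{23}$$

*Sets of bounded size.* For a system $Y$ with more than $q$ points, let

$$\Xi(Y)=\langle\chi\,\mathbb 1\{\text{size}>q\}+I\,\mathbb 1\{\text{terminal}\}\rangle .$$

For $2\le|Y|\le q$, let $\Xi(Y)=I(Y)$. In the latter case, Lemma 1(iv) gives

$$L(Y)-\Psi_0(N)\ge b(N)+D_U(Y)\gtrsim g_1I(Y).$$

Let $q<N\le N_0$, with $j$ and $\lambda$ defined as above. Since $\Psi_0=\mu_1x(x-1)+O(1)$ on $[0,N_0]$,

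$$\mathcal J_{\Psi_0}-G_{\Psi_0}(N)=\lambda(Q-1)+O(1).$$

The error is exactly zero when $N$ is a power of $q$ and the column is regular. Thus $D_{\Psi_0}\ge\lambda\chi-O(I)$, where $\lambda\gtrsim g_1$.

Telescope up to the terminal cells. By Lemma 2 and (8), the errors sum to $O(\Xi(Y))$. Since $g_1\to\infty$ as $\zeta\to0$, we get $L(Y)-\Psi_0(|Y|)\gtrsim g_1\Xi(Y)$. Moreover,

$$\Psi(|Y|)-\Psi_0(|Y|)\lesssim\theta g_1I(Y)\lesssim\theta g_1\Xi(Y).$$

For small $\theta$, therefore, $L(Y)-\Psi(|Y|)\gtrsim g_1\Xi(Y)$ whenever $2\le|Y|\le N_0$.

Finally, apply (6) to $X$, stopping at the first cells of size at most $N_0$, and use (23). This gives $L(X)-\Psi(|X|)\gtrsim g_1\Xi(X)$, and (8) gives (10). ∎

## IV. Discussion

### A. Relation to the minimax converse and to random coding

With feedback, repeating each of $k$ information symbols until it arrives attains $P_S(n,q^k)$ exactly. Theorem 1 therefore gives the exact benefit of feedback, although feedback leaves the order of the pre-factor unchanged [5]. In particular, no converse that remains valid with feedback can yield (2).

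Independent random codewords do not attain (2) either. When exactly $k$ symbols arrive, their error probability tends to $1/e$. This term alone exceeds $\Gamma_q(1)$ for $q\ge4$.

### B. On dropping the large alphabet assumption

We have not optimized $q_0$, and the value produced by Section III-C is very large. We expect that $w_q=1$ for all $q\ge3$, but have not proved it. For $3\le q<q_0$, Proposition 1 is our best result at capacity. The binary channel is not covered, since the identity for $N_aN_b$ in Lemma 2 forces balance only when $q\ge3$.

### C. Limitation to sizes that are powers of $q$

Theorem 2 determines the upper limit of the constant term and, for prime powers, the largest number of whole information symbols up to the stated $o(1)$ ambiguity. It does not determine the constant term when $k_n^*$ stays away from the integers. That would require matching bounds for code sizes strictly between consecutive powers of $q$.
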